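\documentclass[a4paper,oneside]{amsart}
\usepackage[left=3cm,right=3cm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pra}{\mathsf{PRA}^2}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\srca}{2^{\mathbb N}\text{-}\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\dca}{\Delta^0_1\text{-}\mathrm{CA}}
\newcommand{\qfac}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\iso}{\mathrm{I}\Sigma^0_1}
\newcommand{\bct}{\mathsf{BCT}}
\newcommand{\rt}{\mathsf{RT}^n_k}
\newcommand{\Nb}{\mathbb N}
\newcommand{\mc}{\mathcal}

\title{Two models for primitive recursive reverse mathematics}
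\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazhenov, Fiori-Carones, Liu, and Melnikov proved that the Baire category theorem lies strictly between $\Pra$ and $\rca$, and that both it and Ramsey's theorem are incomparable over $\Pra$ with recursive comprehension for sets. We give a short proof at full strength. Their iterated constructions are replaced by two directly defined $\omega$-models. One consists of functions with small values, and the other is generated by functions with long runs of zeros. We also give short proofs of their reversals for countable categoricity and uniform continuity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reverse mathematics asks which axioms are needed to prove a given theorem. Its customary base system $\rca$ provides all computable functions~\cite{sosoa}, so it cannot tell whether a theorem depends on unbounded search. In computable algebra, that question has led to the theory of punctual structures~\cite{KMN}. Its proof-theoretic counterpart is reverse mathematics over $\Pra$, a second-order form of primitive recursive arithmetic studied by Kohlenbach~\cite{Koh00}.

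Bazhenov, Fiori-Carones, Liu, and Melnikov~\cite{BFLM} classified many theorems over $\Pra$. Many theorems of $\rca$ turned out to be provable in $\Pra$, or equivalent to $\rca$ or to its set version $\srca$. Their central separation result, which we take as the main theorem of~\cite{BFLM}, is that the Baire category theorem $\bct$ does not fit this pattern. It lies strictly between $\Pra$ and $\rca$, and both it and Ramsey's theorem $\rt$ are incomparable with $\srca$; see Fig.~\ref{fig}.

The proof in~\cite{BFLM} is the only earlier one we know. There, hard instances of $\bct$ are enumerated in stages, while one waits for primitive recursive functions to converge. Models of $\bct$ and of $\rt$ are obtained by repeatedly adjoining solutions. Each solution creates new instances and new diagonalisation requirements, and all the solutions have to be coordinated with a delay function that is built along with them.

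The purpose of this paper is to remove both the stages and the iteration. We fix the delay function in advance and let an ultrafilter decide where the delays occur. Each instance can then be solved on its own: we write down two solutions that take turns to pause, and the ultrafilter accepts one of them. A single model solves \emph{every} instance of $\bct$ and of $\rt$, whether or not the instance belongs to the model, so no list of instances has to be maintained. In the other direction, one explicit instance of $\bct$ suffices.

Several ingredients are not ours. From~\cite{BFLM} we take the use of primitive recursive bounds (Proposition~2.29 there), the device of starting each open set with a ball of its own (Lemma~4.7), and the idea of delaying, which works because an eventually constant oracle is primitive recursive (Lemma~4.8). Alternating long gaps are familiar from Ladner's work~\cite{Lad}. Letting an ultrafilter choose between even and odd intervals is the usual way to see that nonprincipal ultrafilters are not meagre; cf.~\cite{Tal}.

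\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node (p) at (0,0) {$\Pra$};
\node (d) at (2.5,1) {$\dca$};
\node (s) at (2.5,2.1) {$\srca$};
\node (r) at (0,3.1) {$\rca$};
\node (b) at (0,1.55) {$\bct$};
\node (t) at (-2.5,1.55) {$\rt$};
\draw[->] (r)--(s); \draw[->] (s)--(d); \draw[->] (d)--(p);
\draw[->] (r)--(b); \draw[->] (b)--(p); \draw[->] (t)--(p);
\end{tikzpicture}
\caption{The principles of Theorem~\ref{main}, for $n,k\ge2$. Arrows are implications.}\label{fig}
\end{figure}

Section~\ref{sec:prelim} fixes the definitions.

Section~\ref{sec:main} proves the main theorem. It uses no result of~\cite{BFLM}. The proof also shows that $\rt$ does not imply $\bct$, which answers Question~4.13 of that paper.

Section~\ref{sec:rev} is an independent supplement. It derives from one lemma the reversals in two other principal results of~\cite{BFLM}, on countable categoricity and on uniform continuity. We end with some questions in Section~\ref{sec:q}.

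\section{Preliminaries}\label{sec:prelim}

\subsection{The system $\Pra$ and its standard models}
We follow the conventions of~\cite{BFLM}. The system $\Pra$ has variables for numbers and for functions, defining equations for the primitive recursive functionals, and quantifier-free induction. Sets are identified with their characteristic functions. Bounded formulae have characteristic functions, so bounded induction and bounded search are available. We write $\Nb$ for the numbers of the theory and $\omega$ for the standard numbers.

A \emph{primitive recursive operator} $\Psi(h_1,\dots,h_k)$ is a scheme that defines a function from $h_1,\dots,h_k$ and the basic functions by composition and primitive recursion. Each value of the output depends on only finitely many values of the $h_i$; this is the \emph{use principle}. The $\omega$-models of $\Pra$ are the classes of functions closed under these operators. The least one containing a class $\mc G$ is
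\[
\mathrm{PR}(\mc G)=\{\Psi(h_1,\dots,h_k): \Psi\text{ is a primitive recursive operator and }h_1,\dots,h_k\in\mc G\}.
\]

\subsection{Comprehension and choice}
The scheme $\dca$ asserts that every $\Delta^0_1$ predicate has a characteristic function, and $\srca$ is $\Pra+\dca+\iso$. The system $\rca$ is identified with $\Pra+\qfac$, where $\qfac$ is the scheme
\[
\forall i\,\exists y\,\theta(i,y)\rightarrow\exists f\,\forall i\,\theta(i,f(i))
\]
for quantifier-free $\theta$ with parameters. The computable functions form an $\omega$-model of all three of $\dca$, $\srca$ and $\rca$. An $\omega$-model of any one of them contains every computable set.

\subsection{The two principles}
Fix a primitive recursive bijective coding $\sigma\mapsto\#\sigma$ of finite strings of numbers in which proper extensions have larger codes. In particular, $|\sigma|\le\#\sigma$. We write $\preceq$ for the prefix relation, $\sigma0^m$ for $\sigma$ followed by $m$ zeros, and $[\sigma]$ for the set of functions extending $\sigma$.

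An instance of $\bct$ is a string-valued function $v$ for which each open set $V_n=\bigcup_s[v(n,s)]$ is dense. That is, for each $n$, every string has an extension that extends some $v(n,s)$. A solution is a function in $\bigcap_nV_n$.

An instance of $\rt$ is a $k$-colouring of the $n$-element subsets of $\Nb$. A solution is the characteristic function of an unbounded homogeneous set. Each principle says that all its instances have solutions.

\section{The theorems of Baire and Ramsey}\label{sec:main}

\subsection{The main result}
The following statement combines Theorems~4.2, 4.6 and~4.10 of~\cite{BFLM}.

\begin{theorem}\label{main}
Let $n,k\ge2$.
\begin{enumerate}
\item $\rca$ proves $\bct$, but $\Pra$ does not, and $\Pra+\bct$ does not prove $\rca$.
\item Over $\Pra$, each of $\bct$ and $\rt$ is incomparable with each of $\dca$ and $\srca$.
\end{enumerate}
Every non-implication is witnessed by an $\omega$-model.
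\end{theorem}

\begin{proof}
We begin with the model in which $\bct$ fails.

\begin{lemma}\label{bounded}
The class $\mc B$ of all functions that are bounded by a primitive recursive function is an $\omega$-model of $\Pra$. It contains every subset of $\omega$, and it does not satisfy $\bct$.
\end{lemma}

\begin{proof}
The bounds may be taken nondecreasing in each argument. A composition or primitive recursion of given functions is then bounded by the same composition or recursion of their bounds. So $\mc B$ is a model, and it clearly contains every characteristic function.

Fix a function $A$ that has a primitive recursive graph and eventually exceeds each primitive recursive function. For example, list the unary primitive recursive functions effectively as $p_0,p_1,\dots$, and let $A(i)$ be the time a fixed Turing machine takes to print $1+\max_{e\le i}p_e(i)$ in unary on a blank tape. The sets of nonempty strings
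\[
W_j=\{\sigma:\ \sigma(0)=j,\ \text{ or }\ \sigma(i)=A(i)\text{ for some $i$ with }j\le i<|\sigma|\}
\]
are uniformly primitive recursive, and every string has an extension in $W_j$. Let $v(j,\#\sigma)$ be $\sigma$ if $\sigma\in W_j$, and $\langle j\rangle$ otherwise. Then $v(j,\cdot)$ lists $W_j$, so $v$ is a primitive recursive instance of $\bct$. If $h$ is a solution, then for each $j\ne h(0)$ there is an $i\ge j$ with $h(i)=A(i)$. Hence $h\notin\mc B$.
\end{proof}

The second model satisfies both principles at once.

\begin{lemma}\label{pauses}
Suppose $g\in\omega^\omega$ is not primitive recursive. There is an $\omega$-model $\mc M$ of $\Pra$ such that $g\notin\mc M$ and
\begin{enumerate}
\item[(a)] $\mc M$ meets $\bigcap_jV_j$ for every sequence of dense open sets $V_j\subseteq\omega^\omega$;
\item[(b)] $\mc M$ contains an infinite subset of every infinite set $H\subseteq\omega$.
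\end{enumerate}
\end{lemma}

\begin{proof}
List the primitive recursive operators as $\Psi_0,\Psi_1,\dots$. If $\Psi_e$ has $r$ arguments and $\tau_1,\dots,\tau_r$ are strings, then $\Psi_e(\tau_10^\omega,\dots,\tau_r0^\omega)$ is primitive recursive, so it differs from $g$ somewhere. By the use principle, there is an $L$ such that $\Psi_e(h_1,\dots,h_r)\ne g$ whenever each $h_i$ extends $\tau_i0^L$.

Choose an increasing function $\ell$, with $\ell(c)>c$, such that $\ell(c)$ serves as $L$ in the finitely many cases where $e,\#\tau_1,\dots,\#\tau_r\le c$. Say that $h$ \emph{pauses at} $c$ if $h$ extends $\tau0^{\ell(c)}$ for some $\tau$ with $\#\tau\le c$. Thus
\begin{equation}\label{star}
\text{if $h_1,\dots,h_r$ all pause at the same $c\ge e$, then $\Psi_e(h_1,\dots,h_r)\ne g$.}\tag{$*$}
\end{equation}

Fix a nonprincipal ultrafilter $\mc U$ on $\omega$, and put
\[
\mc G=\bigl\{h\in\omega^\omega:\{c: h\text{ pauses at }c\}\in\mc U\bigr\},\qquad \mc M=\mathrm{PR}(\mc G).
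\]
Any finitely many members of $\mc G$ pause together at infinitely many $c$. So $g\notin\mc M$ by~\eqref{star}.

\begin{claim}
Let $\sigma_0,\sigma_1,\dots$ be strings with codes $c_0,c_1,\dots$, and suppose that $\sigma_{j+2}\succeq\sigma_j0^{\ell(c_{j+1})}$ for all $j$. Then one of $h_0=\bigcup_j\sigma_{2j}$ and $h_1=\bigcup_j\sigma_{2j+1}$ belongs to $\mc G$.
\end{claim}

\begin{proof}
We have $c_{j+2}\ge|\sigma_{j+2}|\ge\ell(c_{j+1})>c_{j+1}$. So $h_0$ and $h_1$ are total, and every $c\ge c_1$ satisfies $c_j\le c<c_{j+1}$ for some $j$. Then $h_{j\bmod2}$ extends $\sigma_j0^{\ell(c)}$, and so pauses at $c$. The two sets of pauses therefore cover a cofinite set, and one of them is in $\mc U$.
\end{proof}

Start with $\sigma_0$ and $\sigma_1$ empty. For (a), use density to choose $\sigma_{j+2}\succeq\sigma_j0^{\ell(c_{j+1})}$ with $[\sigma_{j+2}]\subseteq V_{\lfloor j/2\rfloor}$. Both $h_0$ and $h_1$ then lie in $\bigcap_jV_j$. For (b), let $\sigma_{j+2}=\sigma_j0^m1$, where $m\ge\ell(c_{j+1})$ and $|\sigma_j|+m\in H$. Both $h_0$ and $h_1$ are then characteristic functions of infinite subsets of $H$. In each case the claim puts one of the two in $\mc M$.
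\end{proof}

Apply Lemma~\ref{pauses} to a computable set $g$ that is not primitive recursive. The model $\mc M$ satisfies $\bct$ by (a). It satisfies $\rt$ by (b), since every colouring has an infinite homogeneous set and subsets of homogeneous sets are homogeneous. As $g\notin\mc M$, it satisfies none of $\dca$, $\srca$, $\rca$. On the other hand, $\mc B$ satisfies $\Pra$, $\dca$ and $\srca$, but not $\bct$.

Two classical facts remain, and we recall their usual proofs.

First, $\rca$ proves $\bct$ (cf.~\cite{sosoa}). Given an instance $v$, use $\qfac$ to choose, for each $j$ and $\sigma$, a proper extension $f(j,\sigma)$ of $\sigma$ together with an $s$ such that $v(j,s)\preceq f(j,\sigma)$. Let $\tau_0$ be empty and $\tau_{j+1}=f(j,\tau_j)$. By bounded induction these strings form a chain and $|\tau_j|\ge j$. So $h(i)=\tau_{i+1}(i)$ is a solution.

Second, $\rt$ fails in the $\omega$-model of computable functions~\cite{Spe,Joc}, so it does not follow from $\dca$ or $\srca$. To colour the pairs $\{x,s\}$ with $x<s$, consider each $e<s$ in turn. Suppose that the first $2e+2$ elements enumerated into the $e$th c.e.\ set appear within $s$ steps and are less than $s$. At most $2e$ pairs $\{x,s\}$ have been coloured so far, so we can pick two of these elements, $x$ and $y$, and give $\{x,s\}$ colour $0$ and $\{y,s\}$ colour $1$. Give all remaining pairs colour $0$. This colouring is computable, and no infinite c.e.\ set is homogeneous for it. For $n>2$, colour an $n$-element set by its two least elements.
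\end{proof}

\subsection{Consequences of the proof}
Since $\mc B$ contains all sets, it contains a solution to every instance of Ramsey's theorem. This gives a negative answer to \cite[Question~4.13]{BFLM}.

\begin{corollary}
Even together with $\srca$, the statement $\forall n\,\forall k\,\rt$ does not imply $\bct$.
\end{corollary}

\begin{remark}
The proof also covers the other codings of open sets in \cite[Remark~4.5]{BFLM}. Lemma~\ref{pauses} does not mention codes. In Lemma~\ref{bounded}, the sets $W_j$ have uniformly primitive recursive characteristic functions. They can also be listed without repetition by bounded search, because $W_j$ contains every string $\langle j,x\rangle$.
\end{remark}

\begin{remark}
The axiom of choice is not needed for Theorem~\ref{main}. For computable $g$, the function $\ell$ can be taken computable. Allow only arithmetical functions in $\mc G$, and let $\mc U$ be a nonprincipal ultrafilter on the countable algebra of arithmetical sets. The same proof gives (a) and (b) for arithmetical data. This suffices, since arithmetical colourings have infinite arithmetical homogeneous sets~\cite{Joc}. The resulting model is countable.
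\end{remark}

\section{Countable categoricity and uniform continuity}\label{sec:rev}

Over $\Pra$, the three categoricity statements below are equivalent to $\rca$, and uniform continuity on $[0,1]$ is equivalent to $\rca+\wkl$ \cite[Theorems~3.5 and~6.11]{BFLM}. The parts of these results that take place over $\rca$ are classical: they are the back-and-forth argument and the equivalence of uniform continuity with $\wkl$ \cite[Section~IV.2]{sosoa}. We reprove the reversals to $\rca$. Throughout this section we argue in $\Pra$.

\subsection{Unbounded sets}
Call a set $D$ \emph{ample} if there is a function $f$ with $n<f(n)\in D$ for all $n$. Bounded search then gives an increasing bijection $\Nb\to D$ and its inverse. In particular, a structure with ample domain can be renumbered to have domain $\Nb$. Conversely, if $p\colon\Nb\to D$ is injective, then $D$ is ample, since $\max_{i\le n+1}p(i)>n$ by the finite pigeonhole principle. Hence isomorphisms preserve ampleness.

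The next lemma is close to Friedman's derivation of minimisation from the existence of inverses of permutations; see~\cite{Bat}. Its proof uses the coding by initial segments of Dekker and Myhill~\cite{DM}.

\begin{lemma}\label{ample}
If every unbounded set is ample, then $\qfac$ holds.
\end{lemma}

\begin{proof}
Assume $\forall i\,\exists y\,\theta(i,y)$. Let $X$ consist of the codes of those $\sigma$ such that, for all $i<|\sigma|$, the number $\sigma(i)$ is the least $y$ with $\theta(i,y)$. This is a bounded condition. The empty string satisfies it, and every string that satisfies it has a proper extension that does. So $X$ is nonempty and has no maximum, and it is therefore unbounded. Let $p\colon\Nb\to X$ be injective. Distinct strings in $X$ have distinct lengths, so one of $p(0),\dots,p(i+1)$ codes a string $\sigma$ with $|\sigma|>i$. Take the first such $\sigma$ and put $f(i)=\sigma(i)$.
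\end{proof}

\subsection{The reversals}
\emph{Categoricity} of a class says that any two of its members with domain $\Nb$ are related by an isomorphism that has an inverse. A continuous $F\colon[0,1]\to\mathbb R$ is presented by its values at the rationals $r$, together with a function $\delta$ such that
\begin{equation}\label{delta}
|t-r|<2^{-\delta(r,n)}\ \rightarrow\ |F(t)-F(r)|<2^{-n}.
\end{equation}
\emph{Uniform continuity} says that each such $F$ has a modulus, that is, a function $u$ such that $|t-t'|<2^{-u(n)}$ implies $|F(t)-F(t')|<2^{-n}$.

\begin{theorem}
Over $\Pra$, each of the following implies $\rca$:
\begin{enumerate}
\item categoricity of dense linear orders without end points;
\item categoricity of atomless Boolean algebras;
\item categoricity of random graphs;
\item uniform continuity on $[0,1]$.
\end{enumerate}
\end{theorem}

Comparing a fast copy of a structure with a slow one is standard in punctual algebra; see~\cite{KMN,BKN}. The idea of a function that becomes steep near $\sqrt2/2$ is from~\cite{BFLM}. Lemma~\ref{ample} lets us define these objects by formulae instead of building them in stages.

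\begin{proof}
Fix an unbounded set $X$; we may assume $0\in X$. By Lemma~\ref{ample}, it is enough to show that $X$ is ample.

\smallskip
(1) The set $D=\{k/2^x\in(0,1): k\text{ odd},\ x\in X\}$ is dense in $(0,1)$. Hence
\[
L_0=\mathbb Q\cap(-1,1)\quad\text{and}\quad L_1=(\mathbb Q\cap(-1,0])\cup D
\]
are dense orders without end points, and both have ample domains. In $L_0$, the set of points above any given point is ample. By categoricity, $D$ is ample. Among any $2^n$ distinct members of $D$, one has denominator $2^x$ with $x>n$. So $X$ is ample.

\smallskip
(2) Let $B_i$ be the algebra of finite unions of intervals $[a,b)$ with $a,b\in L_i\cup\{-1,1\}$. Code an element by the increasing list of end points of its maximal intervals. Both algebras are atomless and have ample domains. In $B_0$, the set of elements below any nonzero element is ample. By categoricity, so is the set of elements below $[0,1)$ in $B_1$. Among any $2^{2^n}+1$ of these, one has an end point that is not a multiple of $2^{-n}$. Its denominator is $2^x$ with $n<x\in X$.

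\smallskip
(3) Let $R_0$ be the Rado graph on $\Nb$, in which $v<y$ are adjacent when $2^v$ occurs in the binary expansion of $y$. Let $R_1$ be the subgraph induced on the even numbers together with the odd $y$ such that $\lfloor\log_2y\rfloor\in X$. Given disjoint finite sets $U,W$ of vertices, take $x\in X$ above all their elements. Then $2^x+\sum_{v\in U}2^v$ is a vertex of both graphs, adjacent to all of $U$ and none of $W$. So both graphs are random, and both have ample domains.

Every vertex $v$ of $R_0$ has an ample set of neighbours, since these include all the numbers $2^v(2j+1)$. By categoricity, the set of neighbours of $0$ in $R_1$, which is the set of odd vertices, is ample. An odd vertex $y>2^{n+1}$ gives $n<\lfloor\log_2y\rfloor\in X$.

\smallskip
(4) Put $m(s)=\max(X\cap[0,s])$. Let $\varphi(0)=0$ and $\varphi(2^{-s})=2^{-m(s)}$, and interpolate linearly. Then $\varphi$ is nondecreasing, and its slope on $[2^{-s},1]$ is at most $2^s$. It is continuous at $0$ because $X$ is unbounded. Set
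\[
\xi=\sqrt2/2,\qquad F(t)=\varphi(|t-\xi|).
\]
For a rational $r=p/q\in[0,1]$ we have
\[
|r-\xi|=\frac{|2p^2-q^2|}{2q^2(r+\xi)}>\frac1{4q^2}.
\]
So bounded search finds the $s=s(r)$ with $2^{-s-1}<|r-\xi|<2^{-s}$, and $F(r)$ is obtained primitive recursively from $r$ and $X$. Define
\[
\delta(r,n)=\begin{cases}s&\text{if $s\ge1$ and $m(s-1)>n$,}\\ s+n+2&\text{otherwise.}\end{cases}
\]
To check~\eqref{delta}, let $|t-r|<2^{-\delta(r,n)}$. In the first case, $t$ and $r$ are within $2^{-s+1}$ of $\xi$, so $F(t)$ and $F(r)$ both lie in $[0,2^{-n})$. In the second case, both are further than $2^{-s-2}$ from $\xi$, so $|F(t)-F(r)|\le2^{s+2}|t-r|<2^{-n}$.

Moreover, for each $n$ the intervals in~\eqref{delta} cover $[0,1]$, so the presentation witnesses continuity at every real. Indeed, the first case applies to all $r$ close enough to $\xi$, and their intervals contain $\xi$. A point $t\ne\xi$ is covered because $s(r)$, and hence $\delta(r,n)$, is bounded for $r$ near $t$.

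Now let $u$ be a modulus for $F$. For $s=u(n)+1$ we get
\[
2^{-m(s)}=F(\xi-2^{-s})-F(\xi)<2^{-n}.
\]
Thus $n<m(u(n)+1)\in X$ for all $n$, and $X$ is ample.
\end{proof}

\section{Further questions}\label{sec:q}

The models in Section~\ref{sec:main} are standard, so they do not bear on Questions~4.9 and~4.14 of~\cite{BFLM}, which ask how much induction follows from $\bct$ and $\rt$.

The proof of Lemma~\ref{bounded} suggests another question. Replacing $\sigma(i)=A(i)$ by $\theta(i,\sigma(i))$ in the definition of $W_j$ shows that $\bct$ implies a weak form of $\qfac$: if $\forall i\,\exists y\,\theta(i,y)$, then some $f$ satisfies $\theta(i,f(i))$ for unboundedly many $i$.

\begin{question}
Does this weak form of choice imply $\bct$ over $\Pra$?
\end{question}

\end{document}
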